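\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slC}{\mathrm{SL}_2(\mathbb{C})}
\newcommand{\psl}{\mathrm{PSL}_2(\mathbb{C})}
\newcommand{\so}{\mathrm{SO}_3}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fix}{Fix}

\title[An elementary construction of compatible pants decompositions]{An elementary construction of compatible pants decompositions for $\slC$ representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Detcherry, Le Fils and Santharoubane proved that an irreducible $\slC$ representation of a closed surface group remains irreducible on all the pants of some pants decomposition whose curves have trace different from $\pm2$. They also proved that the decomposition can be taken of sausage type unless the image is the quaternion group. We give a short proof by induction on the genus, using only explicit changes of generators and $2\times2$ matrices. The proof also covers $\psl$ and $\so$.
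\end{abstract}
\maketitle

\section{Introduction}

Fix a closed connected oriented surface $\Sigma$ of genus $g\geq2$. An element of $\psl$ is \emph{regular} if it has exactly two fixed points in $\mathbb{CP}^1$, or equivalently if its trace is not $\pm2$. A subgroup is \emph{irreducible} if it fixes no point of $\mathbb{CP}^1$, and a representation is irreducible if its image is.

\begin{definition}\label{def:compatible}
A representation $\rho\colon\pi_1(\Sigma)\to\psl$ and a pants decomposition are \emph{compatible} if every curve of the decomposition has regular image and the group of every pair of pants has irreducible image. For a representation into $\slC$, we apply this definition to its projection to $\psl$.
\end{definition}

A decomposition of \emph{sausage type} is obtained as follows. Cut $\Sigma$ into a chain made of a one-holed torus, $g-2$ two-holed tori and another one-holed torus. Cut each one-holed torus along a non-separating curve. Cut each two-holed torus along two non-separating curves which together separate its boundary components. Figure~\ref{fig:sausage} shows the dual graph.

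\begin{figure}[h]
\begin{tikzpicture}[thick,scale=0.9]
\foreach \x in {0,2,4,6} \draw (\x,0) circle (0.5);
\foreach \x in {0.5,2.5,4.5} {\draw (\x,0)--(\x+1,0); \fill (\x,0) circle (2.2pt); \fill (\x+1,0) circle (2.2pt);}
\end{tikzpicture}
\caption{The sausage graph in genus $4$.}
\label{fig:sausage}
\end{figure}

\begin{theorem}\label{thm:main}
Every irreducible representation $\pi_1(\Sigma)\to\psl$ has a compatible pants decomposition, which can be chosen of sausage type if the image is non-abelian.

In particular, every irreducible representation $\pi_1(\Sigma)\to\slC$ has a compatible pants decomposition, which can be chosen of sausage type unless the image is conjugate to the quaternion group $Q_8$.
\end{theorem}

This applies to $\so=\mathrm{PSU}_2\subset\psl$. In \cite{DLS}, however, a subgroup of $\so$ is called irreducible when it is non-abelian. With that convention the Klein four-group $D_2$ is not allowed as the image of a pair of pants. We prove this version as well.

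\begin{theorem}\label{thm:so3}
If $\rho\colon\pi_1(\Sigma)\to\so$ has non-abelian image, then $\Sigma$ has a pants decomposition in which every pair of pants has non-abelian image, and hence every curve has non-trivial image. It can be chosen of sausage type if and only if the image of $\rho$ is not the dihedral group $D_4$ of order $8$.
\end{theorem}

For $\slC$ and $\so$, these two statements form the main theorem of Detcherry, Le Fils and Santharoubane \cite[Theorem 1.2]{DLS}, which is applied to skein algebras in \cite{DS}. There is one correction. The exception $D_4$ is absent from the arXiv version of \cite{DLS}, to which we refer throughout, but it is needed under the non-abelian convention. Indeed, every pair of pants of a sausage decomposition has a separating boundary curve. Such a curve is sent to $[D_4,D_4]$, which is central, so the pair of pants has abelian image. (The elements $s$ and $r^2$ of $D_n$ used in \cite[Section 3.2]{DLS} commute when $n=4$.) The statement for $\slC$ is unaffected.

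The proof in \cite{DLS} goes through the possible images of $\rho$. For non-elementary images it relies on the Schottky decompositions of Gallo, Kapovich and Marden \cite{GKM}, complemented by \cite{LFa}. For dense subgroups of $\so$ it relies on the density theorem of Previte and Xia \cite{PX}. For the other subgroups of $\so$ it uses Le Fils's description of mapping class group orbits \cite{LFb}, followed by a construction for each finite group. Non-compact dihedral groups are treated separately.

We use none of these results, nor the classification of finite or elementary subgroups. Two ideas do come from earlier work. Improving handles by Dehn twists and then removing pants successively is the strategy of \cite[Part A]{GKM}. The induction on holed spheres in Section~\ref{sec:abelian} is similar to one of Montcouquiol and Wei{\ss} \cite[Section 2]{MW}.

Our argument is an induction on surfaces with one boundary component, whose only hypothesis is that the boundary has regular image. In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} to this setting. In Section~\ref{sec:boundary} we carry out the induction by removing a two-holed torus. The main point is a pigeonhole argument which works equally for finite and infinite images: a good curve on the two-holed torus has to avoid four subgroups, and there are five curves to try. Section~\ref{sec:so3} deduces Theorem~\ref{thm:so3}.

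\section{Reduction to surfaces with one boundary component}\label{sec:reduction}

Here we derive Theorem~\ref{thm:main} from Proposition~\ref{prop:boundary}, which is proved in the next section. Two facts about $X\in\psl$ will be used repeatedly. Both follow from the normal forms $z\mapsto\lambda z$ and $z\mapsto z+1$.
\begin{enumerate}
\item[(F1)] A non-trivial power of $X$ has the same fixed points as $X$.
\item[(F2)] If $X^2\neq1$, the centralizer of $X$ is abelian and reducible. Hence the centralizer of an irreducible subgroup has exponent at most $2$, and so is abelian.
\end{enumerate}

\subsection{Markings and the mapping class group}

Let $S$ be a compact connected oriented surface of genus $g\geq1$ with one boundary component. Take a base point on $\partial S$ and let $c\in\pi_1(S)$ be the boundary loop. A \emph{marking} is a basis $(a_1,b_1,\dots,a_g,b_g)$ of the free group $\pi_1(S)$ with $c=[a_1,b_1]\cdots[a_g,b_g]$, where $[x,y]=xyx^{-1}y^{-1}$. The pairs $(a_i,b_i)$ are its \emph{handles}. We write
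\[
(a,b,u,v)=(a_1,b_1,a_2,b_2),\qquad k=[a,b],\qquad t=a^{-1}k=ba^{-1}b^{-1},\qquad c'=k^{-1}c.
\]
Given $\rho\colon\pi_1(S)\to\psl$, capital letters denote images under $\rho$. Thus
\[
C=KC'=ATC'.
\]
We let $\Gamma_1=\langle A,B\rangle$ and $\Gamma'=\langle A_2,B_2,\dots,A_g,B_g\rangle$. This notation always refers to the current marking.

By the Dehn--Nielsen--Baer theorem for surfaces with boundary \cite[Section 5.7]{ZVC}, every automorphism of $\pi_1(S)$ fixing $c$ is induced by a homeomorphism which is the identity on $\partial S$. So every marking gives the standard picture. If $g\geq2$, the curve $c'$ cuts $S$ into a two-holed torus $W$, with group $\langle a,b,c\rangle$, and a surface $S'$ of genus $g-1$, whose group has image $\Gamma'$. The curves $a$ and $a^{-1}c=tc'$ are non-separating in $W$ and cut it into two pairs of pants, with groups
\[
\langle a,c\rangle\qquad\text{and}\qquad\langle t,c'\rangle.
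\]
If $g=1$, then $c'=1$, we put $W=S$, and only the first pair of pants is present.

The following moves send markings to markings.
\begin{enumerate}
\item[(M1)] Replace a handle $(x,y)$ by $(xy^n,y)$, by $(y^{-1},yxy^{-1})$ or by $(xyx^{-1},x^{-1})$. Its commutator is unchanged.
\item[(M2)] Move a handle $(x,y)$ one place to the left, and replace each generator $w$ of the handle it passes by $[x,y]^{-1}w[x,y]$.
\item[(M3)] Conjugate all the handles except the first by a power of $c'$.
\item[(M4)] With $d=tu$, replace $(a,b,u,v)$ by $(a,\,db,\,dud^{-1},\,vd^{-1})$.
\end{enumerate}
The last move is a Dehn twist along $d$. It replaces $[a,b]$ by $adtd^{-1}$ and $[u,v]$ by $dud^{-1}vu^{-1}v^{-1}=[t,u][u,v]$, so it preserves their product. Note that
\begin{equation}\label{eq:mix}
\text{(M4) fixes $a$ and replaces $c'$ by $[t,u]\,c'$.}
\end{equation}

We call \emph{candidates} the elements $ab^n$ $(n\in\Z)$, $b^{-1}$ and $aba^{-1}$ of $F=\langle a,b\rangle$. By (M1), any candidate can be taken as the new $a$. Let $\iota$ be the automorphism of $F$ which inverts $a$ and $b$ and then applies $w\mapsto(ba)w(ba)^{-1}$. It satisfies
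\[
\iota(k)=k,\qquad\iota(ab^n)=b^{1-n}a^{-1}b^{-1},\qquad\iota(b^{-1})=bk,\qquad\iota(aba^{-1})=b^{-1}.
\]
Hence every candidate $x$ satisfies
\begin{equation}\label{eq:iota}
x\,\iota(x)=k.
\end{equation}
In other words, when $x$ is the new $a$, the new $t$ is $\iota(x)$.

\begin{lemma}\label{lem:avoid}
Let $H$ and $H'$ be subgroups of $\psl$.
\begin{enumerate}
\item If neither contains $\Gamma_1$, a move on the first handle achieves $A\notin H$ and $T\notin H'$.
\item If $H$ does not contain $\Gamma'$, moves on the other handles achieve $U\notin H$.
\end{enumerate}
These moves preserve $c'$, $\Gamma_1$ and $\Gamma'$.
\end{lemma}

\begin{proof}
Any two of $a,b^{-1},ab$ generate $F$. So one of the three avoids both proper subgroups $F\cap\rho^{-1}(H)$ and $(\rho\circ\iota)^{-1}(H')$, which gives (1). For (2), bring to the second place a handle whose image is not contained in $H$, and apply (M1) if necessary.
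\end{proof}

\subsection{Non-abelian case}

The aim is to find a one-holed torus in $\Sigma$ whose boundary has regular image. We first make this image non-trivial, and then non-parabolic.

\begin{lemma}\label{lem:start}
If $C=1$ and $\rho$ has non-abelian image, then $C'\neq1$ for some marking.
\end{lemma}

\begin{proof}
If some handle has non-abelian image, bring it to the first place. Then $C'=K^{-1}\neq1$. Otherwise $C'=1$, and there are two handles whose images do not commute with each other. Bring them to the first two places and use (M1) to get $[A,U]\neq1$. Since $T=A^{-1}$, the move (M4) makes $C'$ non-trivial.
\end{proof}

\begin{lemma}\label{lem:parabolic}
Suppose that $C'$ is parabolic, that it commutes with neither $T$ nor $U$, and that $T$ or $U$ moves its fixed point. Then there is a marking with the same $a$ for which $C'$ is regular.
\end{lemma}

\begin{proof}
Conjugate and choose lifts to $\slC$ so that $C'=I+E$ with $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. For a matrix $X$, put
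\[
X_n=(C')^nX(C')^{-n}=X+n(EX-XE)-n^2X_{21}E.
\]
Applying (M3) and then (M4) replaces $C'$ by $[T,U_n]C'$. It suffices to show that the polynomial $f(n)=\Tr([T,U_n]C')$ is not constant. We also have $f(n)=\Tr([U,T_{-n}](C')^{-1})$, so $T$ and $U$ play symmetric roles and we may assume $T_{21}\neq0$.

If $U_{21}=0$, then $EU-UE=(U_{22}-U_{11})E$, and this is non-zero by hypothesis. So in all cases the leading term of $U_n$ is $\delta n^mE$, with $\delta\neq0$ and $m\in\{1,2\}$. The leading term of $U_n^{-1}=\Tr(U)I-U_n$ is then $-\delta n^mE$. The coefficient of $n^{2m}$ in $f$ is therefore
\[
-\delta^2\Tr(TET^{-1}EC')=\delta^2T_{21}^2\neq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for a non-abelian image in $\psl$]
Remove an open disc from $\Sigma$ to obtain $S$, so that $C=1$. By Lemma~\ref{lem:start} we may assume $C'\neq1$. Then $\Gamma_1$ and $\Gamma'$ are both non-abelian.

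Suppose that $C'$ is parabolic. By (F2), neither $\Gamma_1$ nor $\Gamma'$ centralizes it. Since $\rho$ is irreducible, one of them moves its fixed point. An element which moves this point does not commute with $C'$, so Lemma~\ref{lem:avoid} provides the hypotheses of Lemma~\ref{lem:parabolic}.

We may therefore assume that $C'$ is regular. The curve $c'$ cuts $\Sigma$ into a one-holed torus and $S'$. Proposition~\ref{prop:boundary}, applied to both pieces, gives a compatible decomposition of sausage type.
\end{proof}

\subsection{Abelian case}\label{sec:abelian}

An irreducible abelian subgroup of $\psl$ has exponent $2$ by (F2), and it is not cyclic. After conjugation it contains $z\mapsto-z$ and $z\mapsto1/z$. It then equals their common centralizer $D_2=\{z\mapsto\pm z^{\pm1}\}$. The only subgroup of $\slC$ projecting onto $D_2$ is $Q_8$. So the following lemma completes the proof of Theorem~\ref{thm:main}.

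\begin{lemma}
Every epimorphism $\pi_1(\Sigma)\to D_2$ has a compatible pants decomposition.
\end{lemma}

\begin{proof}
Remove a disc as before. If a handle has trivial image, put it second, behind a handle with $A\neq1$. After (M4) both have non-trivial image. So we may assume that all handles have non-trivial image. By (M1), each $A_i$ can be made any non-trivial element of $\langle A_i,B_i\rangle$. These subgroups generate $D_2$ and $g\geq2$, so we can make the $A_i$ non-trivial and not all equal.

Cut $\Sigma$ along the $a_i$. We get a sphere with holes whose images are non-trivial and not all equal. If there are at least four holes, some image $X$ occurs twice. Cut off a pair of pants containing a hole with image $X$ and a hole with image $Y\neq X$. Its group maps onto $D_2$. The new hole has image $XY\notin\{1,X\}$, so the remaining holes again have non-trivial images which are not all equal. We continue until three holes remain. This last pair of pants also maps onto $D_2$.
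\end{proof}

\section{Representations with regular boundary}\label{sec:boundary}

A sausage decomposition of $S$ is defined as for $\Sigma$, from a chain which starts at $\partial S$ and consists of $g-1$ two-holed tori followed by a one-holed torus. Our goal is the following statement.

\begin{proposition}\label{prop:boundary}
If $\rho\colon\pi_1(S)\to\psl$ sends $c$ to a regular element, then $S$ has a sausage decomposition compatible with $\rho$.
\end{proposition}

We first explain how to cut $W$, and then how to choose it.

\subsection{Cutting a two-holed torus}

\begin{lemma}\label{lem:torus}
Suppose that $C\neq1$ and that $\langle A,B,C\rangle$ is irreducible. After a change of marking which preserves $W$ and the conjugacy class of $c'$, the following hold:
\begin{enumerate}
\item $\langle A,C\rangle$ is irreducible, and so is $\langle T,C'\rangle$ if $C'\neq1$;
\item $A$ and $A^{-1}C$ are regular.
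\end{enumerate}
\end{lemma}

\begin{proof}
If $K\neq1$, one of $A,B,AB$ has non-trivial square. In that case we begin by using (M1) to arrange $B^2\neq1$. Consider the subgroups
\begin{align*}
H_p&=\{w\in F:\rho(w)p=p\},&&p\in\Fix(C),\\
H'_p&=\{w\in F:\rho(\iota(w))p=p\},&&p\in\Fix(C'),
\end{align*}
omitting the second family if $C'=1$. There are at most four of them. They are proper subgroups of $F$, because $\langle\Gamma_1,C\rangle=\langle\Gamma_1,C'\rangle$ is irreducible. To obtain (1), we need a candidate which lies in none of them.

Let $H$ be one of these subgroups. Then:
\begin{itemize}
\item[$(*)$] If $ab^n\in H$, then $H$ contains neither $b^{-1}$, nor $aba^{-1}$, nor any $ab^m$ with $B^m\neq B^n$.
\end{itemize}
Indeed, each of these would give $b\in H$, and hence $H=F$. For the second, write $aba^{-1}=(ab^n)b(ab^n)^{-1}$. For the third, apply (F1) to $b^{m-n}\in H$, noting that $\iota(b)$ is conjugate to $b^{-1}$.

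Suppose that $C'\neq1$ and that $K$ fixes a point $p\in\Fix(C)\cup\Fix(C')$. Since $C=KC'$, both $C$ and $C'$ fix $p$. By \eqref{eq:iota}, the subgroups $H_p$ and $H'_p$ contain the same candidates, so we may discard $H'_p$.

If $C'=1$ or $K=1$, at most two subgroups remain, and one of $a,b^{-1},ab$ avoids them. Otherwise $B^2\neq1$, and we consider the five candidates
\[
ab^{-1},\qquad a,\qquad ab,\qquad b^{-1},\qquad aba^{-1}.
\]
By $(*)$, each subgroup contains at most one of the first four. This is enough if a subgroup was discarded. If none was, then none contains $k=(aba^{-1})b^{-1}$. Each subgroup then contains at most one of the five candidates, and again one is left. This proves (1).

By (1), $A$ and $A^{-1}C$ are non-trivial. So either (2) holds, or some non-separating curve of $W$ has parabolic image. Assume the latter. Any two non-separating simple closed curves of $W$ are related by a homeomorphism which is the identity on $\partial W$ \cite[Section 1.3]{FM}. We can therefore change the marking so that $B$ is parabolic, say $B=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. If $ab^n$ is taken as the new $a$, the two elements in (2) have traces, up to sign,
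\begin{equation}\label{eq:traces}
\Tr(MB^n),\qquad M\in\{A,\ C^{-1}A\}.
\end{equation}
Here $\Tr(MB^n)=\Tr(M)+nM_{21}$, and by irreducibility one of the two entries $M_{21}$ is non-zero. Hence some non-separating curve of $W$ has trace of modulus greater than $2$.

Change the marking again so that this curve is $b$. Now $B$ has eigenvalues $\lambda^{\pm1}$ with $|\lambda|>1$. Each trace in \eqref{eq:traces} has the form $\alpha\lambda^n+\beta\lambda^{-n}$, so it tends to $0$ or to $\infty$ as $n\to+\infty$. By $(*)$ for this marking, each subgroup contains at most one $ab^n$. For large $n$, taking $ab^n$ as the new $a$ gives both (1) and (2).
\end{proof}

\subsection{Induction on the genus}

\begin{lemma}\label{lem:step}
If $g\geq2$ and $C$ is regular, there is a marking for which $\langle A,B,C\rangle$ is irreducible and $C'$ is regular.
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the fixed points of $C$. The image of $\rho$ fixes neither of them. Otherwise $C$ would be conjugate to a product of commutators of affine maps, which is a translation.

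\smallskip
\emph{Step 1: making $\langle A,B,C\rangle$ irreducible.} If the image of some handle fixes neither $p$ nor $q$, bring that handle to the first place. If there is no such handle, then one handle fixes $p$ but not $q$, and another fixes $q$ but not $p$. Up to exchanging $p$ and $q$, moves (M2) make them the first and second handles respectively. By (M1) we get $Aq\neq q$ and $Up\neq p$. After (M4), the group $\Gamma_1$ contains $A$, which moves $q$, and $TUB$, which moves $p$.

\smallskip
\emph{Step 2: making $C'$ non-trivial.} Suppose that $C'=1$. By Lemma~\ref{lem:torus} we may assume that $P=\langle A,C\rangle$ is irreducible. As $C=AT$, we have $P=\langle T,T^{-1}C\rangle$. Applying $(x,y)\mapsto(y^{-1},yxy^{-1})$ twice to the first handle replaces $(A,T)$ by $(T,T^{-1}C)$, and so preserves $P$.

Consequently, if $U$ or $V$ does not centralize $P$, then moves (M1) achieve $[T,U]\neq1$ without changing $P$. By \eqref{eq:mix}, the move (M4) then makes $C'$ non-trivial and keeps $\langle A,C\rangle$ irreducible.

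If $U$ and $V$ centralize $P$, then $[T,U]=1$, and $[U,V]=1$ by (F2). So the second handle has abelian image both before and after (M4). The element $VU^{-1}$ commutes with $C$, hence either exchanges $p$ and $q$ or fixes both. In the latter case apply (M4): the new $V$ is $VU^{-1}T^{-1}$, which moves both $p$ and $q$ because $T$ does. In either case the image of the second handle is now abelian and fixes neither $p$ nor $q$. Bring this handle to the first place. Then $\langle A,B,C\rangle$ is irreducible and $C'=C$.

\smallskip
\emph{Step 3: making $C'$ regular.} Suppose that $C'$ is parabolic. By Lemma~\ref{lem:torus} we may assume that $\langle A,C\rangle$ is irreducible and that $T$ moves the fixed point of $C'$. The group $\Gamma'$ is non-abelian since $C'\neq1$, so by (F2) it does not centralize $C'$. Lemma~\ref{lem:avoid}(2) gives $[U,C']\neq1$. Lemma~\ref{lem:parabolic} now makes $C'$ regular without changing $\langle A,C\rangle$.
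\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
If $g=1$, then $\langle A,B\rangle$ is irreducible because $[A,B]$ is regular, and Lemma~\ref{lem:torus} gives the decomposition. If $g\geq2$, choose a marking as in Lemma~\ref{lem:step}. Lemma~\ref{lem:torus} decomposes $W$. Since $C'$ is regular, the induction hypothesis decomposes $S'$.
\end{proof}

\section{Non-abelian pants for representations into $\so$}\label{sec:so3}

It remains to prove Theorem~\ref{thm:so3}. We saw in the introduction that $D_4$ admits no sausage decomposition with non-abelian pants, so only the existence statements need proof.

For a rotation $X\neq1$, let $N(X)\simeq\mathrm{O}_2$ be the stabilizer of its axis, and let $N^0(X)$ be the index two subgroup of rotations about that axis. The centralizer of $X$ lies in $N(X)$, and the commutators of $N(X)$ lie in $N^0(X)$.

\subsection{Dihedral case}

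Write $N=N(X)=N^0\rtimes\langle s\rangle$, where $s$ is a half-turn acting on $N^0$ by inversion. Let $\phi\colon N\to N$ be the homomorphism which fixes $s$ and squares the elements of $N^0$.

\begin{lemma}\label{lem:square}
A subgroup $L\subset N$ is non-abelian if and only if $\phi(L)$ is irreducible. In that case $\phi(L)$ is non-abelian unless $L\simeq D_4$.
\end{lemma}

\begin{proof}
Subgroups of $N^0$ are abelian and reducible. A subgroup $L\not\subset N^0$ is irreducible exactly when $L\cap N^0\neq1$, and is non-abelian exactly when $L\cap N^0$ contains an element with non-trivial square. Apply this to $L$ and to $\phi(L)$, noting that $\phi(L)\cap N^0$ consists of the squares of the elements of $L\cap N^0$.
\end{proof}

If the image of $\rho$ preserves an axis, Theorem~\ref{thm:so3} thus follows from Theorem~\ref{thm:main} applied to $\phi\circ\rho$.

\subsection{General case}

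We use the following analogue of Proposition~\ref{prop:boundary}.

\begin{proposition}\label{prop:so3}
Let $\rho\colon\pi_1(S)\to\so$ be such that $C$ is not central in the image. Then $S$ has a sausage decomposition in which all pants have non-abelian image.
\end{proposition}

Central half-turns now take the place of parabolic elements, and they are removed by the same twist.

\begin{lemma}\label{lem:halfturn}
Let $\rho\colon\pi_1(S)\to\so$ satisfy $C'\neq1$.
\begin{enumerate}
\item If $C'$ is central in $\Gamma'$ and $T\notin N(C')$, then $(C')^2\neq1$ for some marking with the same $a$.
\item If $C=1$, $C'$ is central in $\Gamma_1$ and $U\notin N(C')$, then $(C')^2\neq1$ for some marking.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some handle other than the first has non-abelian image, so $C'$ is a half-turn by (F2). Bring this handle to the second place. One of $U,V^{-1},UV$ lies in $N^0(C')$, so by (M1) we may assume that $U$ does. Since $[U,V]\neq1$, we have $U\notin\{1,C'\}$, that is, $U^2\neq1$.

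Lift to unit quaternions, with $C'=\mathbf i$ and $U=\cos\theta+\mathbf i\sin\theta$, where $\cos\theta\sin\theta\neq0$. Then $TUT^{-1}=\cos\theta+\mathbf n\sin\theta$ for a unit imaginary quaternion $\mathbf n\neq\pm\mathbf i$. The real part of
\[
[T,U]C'=(\cos\theta+\mathbf n\sin\theta)(\sin\theta+\mathbf i\cos\theta)
\]
is $\cos\theta\sin\theta\,(1-\langle\mathbf n,\mathbf i\rangle)$. Its absolute value lies strictly between $0$ and $1$, so this rotation is neither a half-turn nor the identity. Now apply (M4).

(2) The same argument on the first handle gives $A\in N^0(C')$ and $A^2\neq1$, and then $T$ has the same two properties. The computation above applies to $[U,T]C'$, whose inverse is conjugate to $[T,U]C'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:so3}]
If $g=1$, Lemma~\ref{lem:avoid} gives a marking with $[A,C]\neq1$. If the image lies in $N(C)$, then $\phi(C)=C^2\neq1$ because $C$ is not central, and we apply Proposition~\ref{prop:boundary} to $\phi\circ\rho$ and use Lemma~\ref{lem:square}. So assume that $g\geq2$ and that the image is not contained in $N(C)$.

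We first find a marking with
\begin{equation}\label{eq:so3}
C'\neq1\qquad\text{and}\qquad\Gamma_1\not\subset N(C).
\end{equation}
Lemma~\ref{lem:step} gives $C'\neq1$. Suppose that $\Gamma_1\subset N(C)$, so that $C'=K^{-1}C\in N^0(C)$. By (M1) and Lemma~\ref{lem:avoid}(2) we arrange $A,T\in N^0(C)$ and $U\notin N(C)$. Apply (M4). The new $B$ is $TUB\notin N(C)$. The new $C'$ is $T(UT^{-1}U^{-1})C'$, which equals $C'$ if $T=1$ and lies outside $N^0(C)$ otherwise. So \eqref{eq:so3} holds.

Condition \eqref{eq:so3} implies $\Gamma_1\not\subset N(C')$, since otherwise $C=KC'$ would have the same axis as $C'$. So whenever \eqref{eq:so3} holds, Lemma~\ref{lem:avoid}(1) achieves $A\notin N(C)$ and $T\notin N(C')$ without changing $C'$ or $\Gamma'$. Both pants of $W$ then have non-abelian image.

If $C'$ is not central in $\Gamma'$, we conclude by induction. Otherwise Lemma~\ref{lem:halfturn}(1) gives a marking with $(C')^2\neq1$. It still satisfies \eqref{eq:so3}, because $A$ is unchanged. By (F2), the new $C'$ is not central in the new $\Gamma'$, which is non-abelian, and we conclude in the same way.
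\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:so3}]
We may assume that the image of $\rho$ preserves no axis. Remove a disc from $\Sigma$ and use Lemma~\ref{lem:start} to get $C'\neq1$. If $C'$ is central in one of $\Gamma_1$ and $\Gamma'$, then the other is not contained in $N(C')$. Lemmas~\ref{lem:avoid} and~\ref{lem:halfturn} then give a marking with $(C')^2\neq1$. By (F2), we may thus assume in all cases that $C'$ is central in neither $\Gamma_1$ nor $\Gamma'$. Proposition~\ref{prop:so3}, applied to the two sides of $c'$ in $\Sigma$, gives the required sausage decomposition.
\end{proof}

\end{document}
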